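# Half Vertex Operators, Spherical Functions and Metaplectic Whittaker Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the metaplectic symmetric functions of Brubaker, Buciumas, Bump and Gustafsson, which are supersymmetric LLT polynomials, compute the Whittaker transforms of zonal spherical functions on an $n$-fold cover of $\mathrm{GL}_r$. It follows that they span exactly the spherical Whittaker functions of the irreducible unramified representation with the given Satake parameter. This gives a Casselman–Shalika formula for every such representation, including theta and Speh representations, and it settles the spanning question raised by those authors.

We then turn to number fields. The Whittaker coefficients of a metaplectic form generally have no Euler product. We prove that their covariances do, for every generic representation in the discrete spectrum, and that the Euler factors are these LLT polynomials. When $n>r$ we deduce that the coefficients are orthogonal to every bounded multiplicative function.

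## 1. Introduction

Whittaker models on metaplectic groups are not unique, and this creates two problems. The first is local. An unramified principal series of the $n$-fold cover of $\mathrm{GL}_r$ has $n^r$ Whittaker functionals, whose spherical values are known [KP, CO, BBB]. When the principal series is reducible, one must still decide which combinations belong to its irreducible unramified constituent. The second problem is global. The Whittaker coefficients of an automorphic form are not determined by its local components, and one would like to know what the local components do say about them. We will approach both problems through the quantum Fock space of Kashiwara, Miwa and Stern [KMS].

In [BBBG], Brubaker, Buciumas, Bump and Gustafsson identified the row transfer matrix $T(z)$ of metaplectic ice with a half vertex operator on this space. The matrix coefficients
$$\mathcal M_{\lambda/\mu}(\mathbf z)=\langle\mu|T(z_1)\cdots T(z_r)|\lambda\rangle$$
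are their *metaplectic symmetric functions*. These depend only on the variables $x_i=z_i^n$. They equal Lam's supersymmetric LLT polynomials $\mathcal G^n_{\lambda/\mu}(\mathbf x\,|\,v\mathbf x)$ [La], twisted by Gauss sums. Here $v^{-1}$ is the residue cardinality of the local field.

For partitions $\lambda,\mu$ with at most $r$ parts, put
$$\mathcal K_{\mathbf x}(\lambda,\mu)=(x_1\cdots x_r)^{-d}\,\mathcal M_{(\lambda_1+nd,\dots,\lambda_r+nd)/\mu}(\mathbf z),\qquad d\ge0,\quad\lambda_r+nd\ge\mu_1+r.\tag{1.1}$$
We will see that this does not depend on $d$. Let $\pi_{\mathbf x}$ be the irreducible unramified genuine representation with Satake parameter $\mathbf x$, and let $\omega_{\mathbf x}$ be its zonal spherical function. Write $(v;v)_r=(1-v)\cdots(1-v^r)$. The remaining notation is standard and is fixed in Section 3. Our main theorem is proved in Section 4.

**Theorem A.** *For every $\mathbf x\in(\mathbb C^\times)^r$,*
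$$(v;v)_r\,\delta^{-1/2}(\varpi^{\lambda+\mu})\int_N^*\omega_{\mathbf x}(\varpi^{-\mu}u\varpi^\lambda)\,\psi(u)^{-1}\,du=\mathcal K_{\mathbf x}(\lambda,\mu).$$

The star means that we integrate over the part of $N$ corresponding to each Cartan double coset and add the results. Only finitely many of them are nonzero.

Our first application is local. If $\xi$ is a partition with $\xi_1\le r$, let
$$\lambda\star\xi=(\lambda_1+r,\dots,\lambda_r+r,\xi_1,\xi_2,\dots).$$
It is shown in [BBBG, §6] that $\lambda\mapsto\mathcal M_{\lambda\star\xi}$ is a Whittaker function, and it is suggested there that these functions should span as $\xi$ varies. (The shift there is written $r-1$. We use $r$, which makes exactly $r$ particles cross the cut in Section 2.3.) Let $\mathcal W(\pi_{\mathbf x})$ be the space of functions $\lambda\mapsto\delta^{-1/2}(\varpi^\lambda)W(\varpi^\lambda)$, where $W$ is a spherical Whittaker function of $\pi_{\mathbf x}$.

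**Theorem B.** *For every $\mathbf x\in(\mathbb C^\times)^r$,*
$$\mathcal W(\pi_{\mathbf x})=\operatorname{span}_\mu\{\lambda\mapsto\mathcal K_{\mathbf x}(\lambda,\mu)\}=\operatorname{span}_\xi\{\lambda\mapsto\mathcal M_{\lambda\star\xi}(\mathbf z)\}.$$
*This space has dimension $n^r$ if and only if no ratio $x_i/x_j$ equals $v$.*

Thus the expectation of [BBBG] holds away from the hypersurfaces $x_i=vx_j$. On them, the symmetric functions select the irreducible constituent.

Our second application is global. Let $E$ be a number field containing the $4n$-th roots of unity, and let $r\ge2$. Let $\Pi$ be an irreducible genuine square-integrable automorphic representation with a nonzero Whittaker coefficient. It need not be cuspidal, so theta representations with $r\le n$ are allowed. Fix a vector in the finite part of $\Pi$ that is unramified outside a finite set of places $S_0$, and let $W$ be its Whittaker function.

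An *index* is a family $m=(m_{\mathfrak p})_{\mathfrak p\notin S_0}$ of partitions with at most $r-1$ parts, almost all empty. Put
$$\varpi^m=\prod_{\mathfrak p}\varpi_{\mathfrak p}^{m_{\mathfrak p}},\qquad a(m)=\delta^{-1/2}(\varpi^m)W(\varpi^m),\qquad\|m\|=\prod_{\mathfrak p}\mathrm N\mathfrak p^{|m_{\mathfrak p}|}.$$
We write $\lambda m$ for the union of two indices with disjoint supports, and $\mathbf x_{\mathfrak p}$ for the Satake parameter of $\Pi$ at $\mathfrak p$.

**Theorem C.** *There is a constant $C$, positive unless $a$ vanishes identically, with the following property. Let $S$ be a finite set of primes outside $S_0$, and let $\lambda,\mu$ be indices supported in $S$. Then*
$$\lim_{X\to\infty}\frac1X\sum_{\substack{\|m\|\le X\\ m\text{ prime to }S}}a(\lambda m)\overline{a(\mu m)}=C\prod_{\mathfrak p\in S}\frac{\mathcal K_{\mathbf x_{\mathfrak p}}(\lambda_{\mathfrak p},\mu_{\mathfrak p})}{1-\mathrm N\mathfrak p^{-r}}.$$

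Let us describe the connections to earlier work. When $n=1$, Theorem A amounts to the unramified computation of Lapid and Mao [LM] together with the Berele–Regev factorization of hook Schur functions [BR]. Theorem C is then a consequence of Rankin–Selberg theory [JS]. Our Lemmas 3.1 and 4.2 adapt the mirabolic argument of [LM] to representations with several Whittaker functionals. Rankin–Selberg convolutions of the cubic and quartic theta functions in rank one are studied in [dFDH].

Buciumas and Patnaik [BP] described the spherical Gelfand–Graev module of a cover by means of a Fock space. They related its structure constants to the LLT coefficients studied in [GH]. Proposition 4.1 below is a form of their description for $\mathrm{GL}_r$, and we claim no novelty for it. Kazhdan and Patterson [KP] described the Whittaker functionals of theta representations by linear relations, and Suzuki [Su] studied representations with a unique model. For Cauchy identities satisfied by certain special metaplectic Whittaker functions, see [BBBG2].

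The global result has clear limits. It does not determine any individual theta coefficient, which remains the central problem of the subject. It gives no error term and no information on higher moments.

## 2. The Quantum Wedge and Delta Ice

In this section $v$ is a nonzero complex number that is not a root of unity. The function $g$ on $\mathbb Z/n\mathbb Z$ satisfies
$$g(0)=-v,\qquad g(a)g(-a)=v\quad(a\ne0).\tag{2.1}$$

### 2.1. The row transfer matrix

Let $\Lambda^k$ be the twisted quantum wedge of [BBBG, §2]. It has a basis $|I\rangle=u_{i_1}\wedge\cdots\wedge u_{i_k}$, indexed by the sets of integers $I=\{i_1>\cdots>i_k\}$. We call the elements of $I$ *particles*.

Let $Y_j$ lower the index of the $j$-th factor by $n$. Symmetric Laurent polynomials in $Y_1,\dots,Y_k$ act on $\Lambda^k$, and the power sums act as the current operators. For a dominant weight $\lambda\in\mathbb Z^r$ we put $I(\lambda)=\{\lambda_j+r-j\}$ and $|\lambda\rangle=|I(\lambda)\rangle$.

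The weights of Delta ice in [BBBG, Table 1] may be read as follows. A *jump* moves a particle from a site $s$ to an empty site $t<s$ with $t\equiv s\pmod n$. Its weight is
$$(1-v)\,z^{s-t}\prod_{p\in I,\ t<p<s}g(s-p).\tag{2.2}$$
Then $T(z)|I\rangle$ is the weighted sum over all finite sets of jumps whose intervals $[t,s]$ are disjoint.

Put $x=z^n$. Theorem A of [BBBG] says that $T(z)=\exp\sum_{l\ge1}l^{-1}(1-v^l)x^lJ_l$ on the Fock space. Append to $I$ a filled sea far below it, and compare coefficients of each power of $x$. This gives
$$T(z)=\prod_{j=1}^k\frac{1-vxY_j}{1-xY_j}\qquad\text{on }\Lambda^k,\tag{2.3}$$
where the right side is expanded in powers of $x$. If $\lambda$ and $\mu$ have at most $r$ parts, then $\mathcal M_{\lambda/\mu}$ may be computed in $\Lambda^r$.

### 2.2. Exit operators

For $a\in\mathbb Z/n\mathbb Z$ we define $A_a(z):\Lambda^k\to\Lambda^{k-1}$. Choose a particle $s\in I$ with $s\equiv a$ and remove it, with weight
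$$z^s\prod_{p\in I,\ p<s}g(s-p).$$
At the same time perform any set of disjoint jumps contained in $(s,\infty)$. The finite sum of the results is $A_a(z)|I\rangle$.

At most one jump can land below $\min I$. So for $t<\min I$, the part of $T(z)|I\rangle$ with lowest particle $t$ is
$$(1-v)\,z^{-t}\,\bigl(A_t(z)|I\rangle\bigr)\wedge u_t.\tag{2.4}$$

For $\sigma\in(\mathbb Z/n\mathbb Z)^r$ define a linear functional on $\Lambda^r$ by
$$Z_\sigma=A_{\sigma_r}(z_r)\cdots A_{\sigma_1}(z_1),\qquad Z_\sigma(\lambda)=Z_\sigma|\lambda\rangle.$$
For partitions $\lambda$ these are the partition functions of the finite Delta systems of [BBBG, §6], up to a relabeling of rows and charges.

**Lemma 2.1.** *If $f$ is a symmetric Laurent polynomial, then*
$$A_a(z)\,f(Y_1,\dots,Y_k)=f(Y_1,\dots,Y_{k-1},x^{-1})\,A_a(z).\tag{2.5}$$
*Consequently $Z_\sigma\circ f(Y)=f(\mathbf x^{-1})Z_\sigma$. Moreover, a vector of $\Lambda^r$ that is killed by every $Z_\sigma$ for generic $\mathbf z$ is zero.*

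*Proof.* Write $f=\sum_jf_j(Y_1,\dots,Y_{k-1})Y_k^j$, so that $f(\eta\wedge u_t)=\sum_jf_j\eta\wedge u_{t-jn}$. By (2.3), $f$ commutes with $T(z)$. Use (2.4) to compare the parts of $fT(z)|I\rangle$ and $T(z)f|I\rangle$ whose lowest particle is $t\ll0$. This gives (2.5), and the second assertion follows by iteration.

The largest power of $z$ in $\sum_aA_a(z)|I\rangle$ is $z^{i_1}$. It occurs only when $i_1$ is removed, and its coefficient is then nonzero. Hence $\sum_\sigma Z_\sigma|I\rangle$ has lexicographically leading monomial $z_1^{i_1}\cdots z_r^{i_r}$. These monomials are distinct, which proves the last assertion. ∎

The operator $Y_1\cdots Y_r$ translates all particles by $n$. So a combination of the $Z_\sigma$ is zero as soon as it vanishes on all configurations contained in some half-line.

**Lemma 2.2.** *If $x_j\ne vx_i$ for all $i<j$, then the $n^r$ functionals $Z_\sigma$ are linearly independent.*

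*Proof.* The case $r=1$ is clear. Suppose that $\sum_bF_b\circ A_b(z_1)=0$, where each $F_b$ is a combination of the functionals attached to $z_2,\dots,z_r$. By induction it suffices to show that each $F_a$ is zero.

Let $\eta\in\Lambda^{r-1}$ and put $\zeta=\prod_{j=1}^{r-1}(1-x_1Y_j)\eta$. By (2.5) and (2.3),
$$A_b(z_1)\zeta=0\quad\text{for all }b,\qquad T(z_1)\zeta=\prod_{j=1}^{r-1}(1-vx_1Y_j)\,\eta.$$
The last vector is a finite sum. Choose $t\equiv a$ below all sites that occur in it or in $\zeta$. Separating terms according to whether the particle $t$ is the one removed, we obtain
$$A_b(z_1)(\zeta\wedge u_t)=g(b-t)\bigl(A_b(z_1)\zeta\bigr)\wedge u_t+\delta_{ab}\,z_1^t\,T(z_1)\zeta.$$
The first term vanishes. By Lemma 2.1,
$$0=F_a\bigl(T(z_1)\zeta\bigr)=\prod_{j=2}^r(1-vx_1/x_j)\,F_a(\eta).$$
Thus $F_a=0$. ∎

### 2.3. Cutting the lattice

Let $Z_\sigma^*(\mu)$ be defined like $Z_\sigma(\mu)$, with four changes:

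- $g(a)$ is replaced by $g(-a)$;
- the rows are applied in the order $z_r,\dots,z_1$;
- the exit classes are $-\sigma_r,\dots,-\sigma_1$;
- the initial configuration is $-I(\mu)$.

**Proposition 2.3.** *The right side of (1.1) is independent of $d$, and*
$$\mathcal K_{\mathbf x}(\lambda,\mu)=(1-v)^r\sum_\sigma Z_\sigma(\lambda)Z^*_\sigma(\mu).\tag{2.6}$$
*There are also functions $c_\sigma(\xi)$, independent of $\lambda$, such that*
$$\mathcal M_{\lambda\star\xi}(\mathbf z)=(1-v)^r\sum_\sigma Z_\sigma(\lambda)c_\sigma(\xi).\tag{2.7}$$
*If $x_i\ne vx_j$ for all $i<j$, then the $Z^*_\sigma$ are linearly independent, and so are the $c_\sigma$.*

Identity (2.7) is the one in [BBBG, §6]. What we need in addition is the nature of the $c_\sigma$.

*Proof.* We apply $T(z_1)$ first. In (1.1) every initial particle lies above every final particle, so we may place a cut between the two configurations. At most one jump in each row crosses the cut. Since there are $r$ particles and $r$ rows, exactly one does. Let $\sigma_i$ be its residue class in row $i$.

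Since $s\equiv t$, the weight of a crossing jump factors as
$$(1-v)\Bigl[z^s\prod_{\substack{p<s\\\text{above the cut}}}g(s-p)\Bigr]\Bigl[z^{-t}\prod_{\substack{p>t\\\text{below the cut}}}g(t-p)\Bigr].\tag{2.8}$$
For fixed $\sigma$, the two sides of the cut evolve independently. The upper side contributes $(x_1\cdots x_r)^dZ_\sigma(\lambda)$. On the lower side, reverse the order of the rows and negate all sites. Each entering particle becomes an exiting one, and each jump becomes a jump for the function $a\mapsto g(-a)$. The contribution is therefore $Z^*_\sigma(\mu)$. This proves (2.6).

For (2.7), put the particles at the sites $(\lambda\star\xi)_j-j$ for $j\ge1$, and cut between $0$ and $-1$. The particles above the cut form $I(\lambda)$. There are $r$ holes below it, and in the final state exactly the negative sites are filled. Again one particle crosses in each row. This gives (2.7), where $c_\sigma(\xi)$ is the contribution of the lower side.

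To compute $c_\sigma$ we follow the holes, in the coordinate $p'=-1-p$. As $\xi$ varies, they range over all $r$-element subsets of $\mathbb Z_{\ge0}$. Put $g'(a)=g(-a)^{-1}$, and choose $\kappa$ with $\kappa^n=\prod_{a\bmod n}g(a)$. A product over intervening particles is the product over all intervening sites divided by the product over intervening holes. Hence (2.2) becomes
$$(1-v^{-1})(\kappa z)^{t'-s'}\prod_{\substack{s'<p'<t'\\p'\text{ a hole}}}g'(t'-p').$$
In the same way, the last bracket in (2.8) becomes
$$z\,\epsilon(t')\,(\kappa z)^{t'}\prod_{\substack{p'<t'\\p'\text{ a hole}}}g'(t'-p'),\qquad\epsilon(t')=\kappa^{-t'}\prod_{l=1}^{t'}g(-l).$$
The function $\epsilon$ is nonzero and has period $n$. Thus, up to nonzero constants and a relabeling of $\sigma$, the $c_\sigma$ are the functionals $Z_\sigma$ for the parameters $(v^{-1},g',\kappa\mathbf z)$. These parameters satisfy (2.1).

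For both families, the hypothesis of Lemma 2.2 now reads $x_i\ne vx_j$ for $i<j$. ∎

## 3. The Main Theorem

Let $F$ be a nonarchimedean local field with integers $\mathfrak o$, prime element $\varpi$ and residue cardinality $v^{-1}$. To avoid signs we assume $v^{-1}\equiv1\pmod{4n}$. Let $\widetilde G$ be the cover of $G=\mathrm{GL}_r(F)$ used in [BBB, BBBG]. It splits over $K=\mathrm{GL}_r(\mathfrak o)$ and over the upper unipotent group $N$. The standard lift $\lambda\mapsto\varpi^\lambda$ is a homomorphism.

Let $\psi$ denote both an additive character of conductor $\mathfrak o$ and the corresponding generic character of $N$. From now on $g(a)$ is the Gauss sum attached to $\varpi$ and $\psi$ in [BBBG, §6]. Let $\delta$ be the modular character of the Borel subgroup. Groups of $\mathfrak o$-points have volume one.

We will use three known facts.

**(F1) Macdonald's formula.** The genuine spherical Hecke algebra has a basis $h_\nu$, indexed by dominant $\nu\in\mathbb Z^r$, where $h_\nu$ is supported on the double coset of $\varpi^{n\nu}$ and $h_\nu(\varpi^{n\nu})=1$. Let $P_\nu$ be the Hall–Littlewood polynomial with parameter $v$. Let $w_\nu(v)$ be the Poincaré polynomial of the stabilizer of $\nu$ in $S_r$, so that $(1-v)^rw_0(v)=(v;v)_r$. Then
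$$\omega_{\mathbf x}=\sum_\nu\delta^{1/2}(\varpi^{n\nu})\,\frac{w_\nu(v)}{w_0(v)}\,P_\nu(\mathbf x)\,h_\nu.\tag{3.1}$$
The operator $R_\nu W(y)=\int_GW(yy')h_\nu(y'^{-1})\,dy'$ acts on the spherical vector of $\pi_{\mathbf x}$ by $\delta^{-1/2}(\varpi^{n\nu})P_\nu(\mathbf x^{-1})$. These formulas follow in the usual way from the Bernstein presentation of the genuine Iwahori–Hecke algebra [Sa, GGK]. See also [Mc] and [PP, Appendix A].

**(F2) Partition functions.** For generic $\mathbf z$, each function $\lambda\mapsto Z_\sigma(\lambda)$ lies in $\mathcal W(\pi_{\mathbf x})$. This is [BBBG, Proposition 6.1], which rests on [BBB, BBBGr].

**(F3) The mirabolic subgroup.** Let $H\subset G$ consist of the matrices with last row $e_r=(0,\dots,0,1)$. For a smooth genuine representation $\pi$, let $j:\pi\to J(\pi)$ be the projection to the $(N,\psi)$-coinvariants. Put $f_\phi(p)=j(\pi(p)\phi)$ for $p\in\widetilde H$. There is an $\widetilde H$-stable subspace $\pi_0$, functorial in $\pi$, such that:

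1. the map $\phi\mapsto f_\phi$ identifies $\pi_0$ with the smooth genuine $(N,\psi)$-equivariant functions $\widetilde H\to J(\pi)$ of compact support modulo $N$;
2. $J(\pi/\pi_0)=0$;
3. $\pi_0$ maps to zero in the derivatives $\pi^{(1)},\dots,\pi^{(r-1)}$.

This is the bottom of the Bernstein–Zelevinsky filtration [BZ, §3]. For covers see [KP, §I.5] and [GWZ]. It holds at every finite place, as does the next lemma.

We identify $N\backslash H$ with $N_{r-1}\backslash\mathrm{GL}_{r-1}(F)$, and give it the quotient measure. This measure is right $H$-invariant.

**Lemma 3.1.** *Let $\pi$ be genuine, let $\pi'$ be antigenuine, and let $\langle\ ,\ \rangle$ be an invariant bilinear pairing between them. Define $J(\pi')$ using $\psi^{-1}$. There is a unique bilinear form $B$ on $J(\pi)\times J(\pi')$ such that*
$$\langle\phi,\phi'\rangle=\int_{N\backslash H}B\bigl(f_\phi(p),f_{\phi'}(p)\bigr)\,dp\qquad(\phi\in\pi_0,\ \phi'\in\pi').\tag{3.2}$$
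*If the pairing has zero left kernel, then so does $B$.*

*Proof.* The smooth dual of the compactly induced representation $\pi_0$ is the representation induced from $J(\pi)^*$. The pairing gives an $\widetilde H$-map from $\pi'$ to this dual. By Frobenius reciprocity it comes from a unique linear map $J(\pi')\to J(\pi)^*$, which is $B$.

Suppose that $\eta\ne0$ lies in the left kernel of $B$. Choose a nonzero $\phi\in\pi_0$ such that $f_\phi$ takes values in $\mathbb C\eta$. By (3.2), $\phi$ lies in the left kernel of the pairing. ∎

Now take $\pi=\pi_{\mathbf x}$ and its contragredient, with spherical vectors $\phi^\circ,\phi^\vee$ such that $\langle\phi^\circ,\phi^\vee\rangle=1$. Along with Theorem A we will prove
$$\delta^{-1/2}(\varpi^{\lambda+\mu})\,B\bigl(j(\varpi^\lambda\phi^\circ),\,j(\varpi^\mu\phi^\vee)\bigr)=\frac{\mathcal K_{\mathbf x}(\lambda,\mu)}{1-v^r}.\tag{3.3}$$

## 4. Proof of the Main Theorem

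We first identify the Hecke operators on the quantum wedge. Next we express $B$ as an integral over $N$. The theorem then follows by comparing Macdonald's formula with the Cauchy identity for Hall–Littlewood polynomials.

Let $W$ be a genuine function on $\widetilde G$ that is left $(N,\psi)$-equivariant and right $K$-invariant. It is determined by its values at the $\varpi^\lambda$ with $\lambda$ dominant. We attach to it the functional $\ell_W|\lambda\rangle=\delta^{-1/2}(\varpi^\lambda)W(\varpi^\lambda)$ on $\Lambda^r$.

**Proposition 4.1.** *We have $\ell_{R_\nu W}=\delta^{-1/2}(\varpi^{n\nu})\,\ell_W\circ P_\nu(Y)$.*

*Proof.* Each value of $R_\nu W$ is a finite linear combination of values of $W$. So $\ell_{R_\nu W}=\ell_W\circ D$ for an endomorphism $D$ of $\Lambda^r$ that is independent of $W$.

Fact (F2) extends from partitions to all dominant weights, because both sides are multiplied by $x_1\cdots x_r$ when $n$ is added to every part. By (F1), (F2) and Lemma 2.1,
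$$Z_\sigma\circ D=\delta^{-1/2}(\varpi^{n\nu})\,Z_\sigma\circ P_\nu(Y)$$
for all $\sigma$ and generic $\mathbf z$. The last assertion of Lemma 2.1 completes the proof. ∎

**Lemma 4.2.** *Let $\phi\in\pi$ and $\phi'\in\pi'$, and let $N_c\subset N$ be compact. There is a function $\chi\in C_c^\infty(N)$, equal to $1$ on $N_c$, such that for every invariant pairing*
$$B(j\phi,j\phi')=(v;v)_{r-1}\int_N\chi(u)\psi(u)^{-1}\langle\pi(u)\phi,\phi'\rangle\,du.$$

*Proof.* Let $G_k=\mathrm{GL}_k(F)$, with mirabolic subgroup $H_k$ and unipotent subgroup $N_k$. Let $V_k\cong F^k$ be the unipotent radical of $H_{k+1}$, so that $N_{k+1}=V_k\cdots V_1$.

Let $f,f'$ be smooth vector-valued functions on $\widetilde H_{k+1}$ with the equivariance properties of $f_\phi,f_{\phi'}$, and suppose that $f$ has compact support modulo $N_{k+1}$. We claim that there are arbitrarily large lattices $L_i\subset V_i$ for which
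$$\int_{L_k\cdots L_1}\psi(u)^{-1}\int_{N_k\backslash G_k}f(yu)\otimes f'(y)\,dy\,du=\frac{f(1)\otimes f'(1)}{(v;v)_k}.\tag{4.1}$$

The case $k=0$ is trivial. For $k\ge1$, write $u=u_ku'$ with $u'\in L_{k-1}\cdots L_1$, and take $L_k=\varpi^{-m}\mathfrak o^k$. We have $f(yu_ku')=\psi(e_ky\cdot u_k)f(yu')$. So integration over $u_k$ gives $v^{-mk}$ times the condition $e_ky\equiv e_k\pmod{\varpi^m}$. This condition says that $y\in H_kK_k(m)$, where $K_k(m)$ is the principal congruence subgroup.

If $m$ is large in terms of $L_1,\dots,L_{k-1}$, the integrand is right invariant under $K_k(m)$. The group $H_k(\mathfrak o)K_k(m)$ has volume $v^{mk}/(1-v^k)$. The left side of (4.1) is therefore
$$\frac1{1-v^k}\int_{L_{k-1}\cdots L_1}\psi(u')^{-1}\int_{N_k\backslash H_k}f(pu')\otimes f'(p)\,|\det p|^{-1}\,dp\,du'.$$
The claim follows by induction, applied to the restrictions of $f$ and $|\det|^{-1}f'$. One chooses $L_1,\dots,L_{k-1}$ first and $m$ last.

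Since $J(\pi/\pi_0)=0$, there is a compact open subgroup $U\subset N$ such that
$$\phi_0=\operatorname{vol}(U)^{-1}\int_U\psi(u)^{-1}\pi(u)\phi\,du$$
lies in $\pi_0$. Clearly $j\phi_0=j\phi$. Apply (4.1) to $f_{\phi_0}$ and $f_{\phi'}$, with $k=r-1$ and $L=L_{r-1}\cdots L_1\supset N_cU$. Then apply $B$ and use (3.2). This proves the lemma with $\chi=\operatorname{vol}(U)^{-1}1_L*1_U$. None of the choices involved the pairing. ∎

*Proof of Theorem A and of (3.3).* Consider the genuine and antigenuine representations compactly induced from the preimage of $K$. Every genuine bi-$K$-invariant function $\omega$, with arbitrary support, defines an invariant pairing between them. On translates of the two generators it is given by $\langle y\phi,y'\phi'\rangle=\omega(y'^{-1}y)$. Let $B_\omega$ be the form of Lemma 3.1, and put
$$\beta(\omega)=\delta^{-1/2}(\varpi^{\lambda+\mu})\,B_\omega\bigl(j(\varpi^\lambda\phi),j(\varpi^\mu\phi')\bigr).$$
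By functoriality in (F3) and uniqueness in Lemma 3.1, $\beta(\omega_{\mathbf x})$ is the left side of (3.3).

Lemma 4.2 shows that the linear functional $\beta$ depends only on the restriction of $\omega$ to a fixed compact set. Hence $\beta(h_\nu)=0$ for almost all $\nu$, and we may apply $\beta$ to (3.1) term by term. Taking $N_c$ large in terms of $\nu$, the lemma also gives
$$\beta(h_\nu)=(v;v)_{r-1}\,\delta^{-1/2}(\varpi^{\lambda+\mu})\int_Nh_\nu(\varpi^{-\mu}u\varpi^\lambda)\psi(u)^{-1}du.\tag{4.2}$$
So the starred integral in Theorem A is a finite sum, and the left side of that theorem is $(1-v^r)\beta(\omega_{\mathbf x})$. It remains to show that this equals $\mathcal K_{\mathbf x}(\lambda,\mu)$.

The function
$$W_\mu(y)=\int_Nh_0(\varpi^{-\mu}uy)\psi(u)^{-1}du$$
is supported on the preimage of $N\varpi^\mu K$, and $W_\mu(\varpi^\mu)=\delta(\varpi^\mu)$. Thus $\ell_{W_\mu}=\delta^{1/2}(\varpi^\mu)\langle\mu|$. The integral in (4.2) is $R_\nu W_\mu(\varpi^\lambda)$. Proposition 4.1 gives
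$$\beta(h_\nu)=(v;v)_{r-1}\,\delta^{-1/2}(\varpi^{n\nu})\,\langle\mu|P_\nu(Y)|\lambda\rangle.$$
Inserting this into (3.1), we find that
$$(1-v^r)\beta(\omega_{\mathbf x})=\sum_\nu(1-v)^rw_\nu(v)\,P_\nu(\mathbf x)\,\langle\mu|P_\nu(Y)|\lambda\rangle.\tag{4.3}$$
Only finitely many of the matrix coefficients here are nonzero.

On the other hand, (2.3) and the Cauchy identity [Mac, III (4.4)] give
$$T(z_1)\cdots T(z_r)=\prod_{i,j=1}^r\frac{1-vx_iY_j}{1-x_iY_j}=\sum_\tau b_\tau(v)P_\tau(\mathbf x)P_\tau(Y).$$
The sum is over partitions with at most $r$ parts, and $b_\tau(v)=(1-v)^rw_\tau(v)$ when $\tau_r>0$. Write $\tau=\nu+(d^r)$, and use $P_\tau(Y)=(Y_1\cdots Y_r)^dP_\nu(Y)$. Then
$$\mathcal K_{\mathbf x}(\lambda,\mu)=\sum_{\nu_r\ge-d}b_{\nu+(d^r)}(v)\,P_\nu(\mathbf x)\,\langle\mu|P_\nu(Y)|\lambda\rangle.$$
By Proposition 2.3 we may take $d$ as large as we like. The sum is then (4.3). ∎

## 5. Whittaker Models and Metaplectic Symmetric Functions

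*Proof of Theorem B.* The space $J(\pi_{\mathbf x})$ is finite-dimensional, since $\pi_{\mathbf x}$ is a subquotient of a principal series. By Lemma 3.1, every linear functional on it has the form $B(\cdot,\eta)$ with $\eta\in J(\pi_{\mathbf x}^\vee)$.

The contragredient is spanned by the translates of $\phi^\vee$. By the Iwasawa decomposition, the vectors $j(\varpi^\mu\phi^\vee)$ with $\mu$ dominant span $J(\pi^\vee_{\mathbf x})$. Using the center, we may take $\mu$ to be a partition. The first equality now follows from (3.3).

Both spanning sets are symmetric in $\mathbf x$, so we may assume that $|x_1|\ge\cdots\ge|x_r|$. Since $0<v<1$, we then have $x_i\ne vx_j$ for $i<j$. By Proposition 2.3, both sets span the same space as the functions $Z_\sigma$. This proves the second equality.

If no ratio $x_i/x_j$ equals $v$, then this space has dimension $n^r$ by Lemma 2.2. Otherwise, reorder the variables so that $x_r=vx_{r-1}$. By (2.6) our space is still contained in the span of the $Z_\sigma$. For $t\equiv a$ and $k\ge1$, the definition of the exit operators gives
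$$A_a(z_r)A_a(z_{r-1})(u_{t+kn}\wedge u_t)=(z_{r-1}z_r)^t\,(x_r-vx_{r-1})\sum_{l=0}^{k-1}x_{r-1}^lx_r^{k-1-l}.$$
The same operator kills all other basis vectors of $\Lambda^2$. Hence $Z_\sigma=0$ whenever $\sigma_{r-1}=\sigma_r$, and the dimension is less than $n^r$. ∎

For representations of Speh type, the number of variables drops.

**Corollary 5.1.** *Suppose that $r=kl$ and that $\mathbf x$ consists of the numbers $y_iv^j$ with $1\le i\le l$ and $0\le j<k$. Then $\mathcal W(\pi_{\mathbf x})$ is spanned by the functions*
$$\lambda\longmapsto\mathcal G^n_{\lambda\star\xi}(y_1,\dots,y_l\,|\,v^ky_1,\dots,v^ky_l).$$

*Proof.* By [BBBG, §5], $\mathcal G^n_{\lambda/\mu}(\mathbf x|\mathbf x')$ depends only on the differences of power sums $p_m(\mathbf x)-p_m(\mathbf x')$. Here $(1-v^m)p_m(\mathbf x)=(1-v^{km})p_m(\mathbf y)$. ∎

The case $l=1$ is the theta representation. Its Whittaker functions, in every rank, are supersymmetric LLT polynomials in one even and one odd variable.

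For small partitions, the kernel does not depend on the Satake parameter.

**Proposition 5.2.** *Suppose that $n\ge r$, that $\lambda_r=\mu_r=0$, and that $\lambda_1,\mu_1\le n-r$. Then $\mathcal K_{\mathbf x}(\lambda,\mu)$ equals $(v;v)_r$ if $\lambda=\mu$, and is zero otherwise.*

*Proof.* The sets $I(\lambda)$ and $I(\mu)$ lie in $[0,n-1]$. If they differ, then so do their residues modulo $n$, and every term in (2.6) vanishes.

Suppose that they agree. No jump fits inside this interval, so the nonzero terms of (2.6) correspond to the orderings $s_1,\dots,s_r$ of $I(\lambda)$. Each term is
$$\prod_{i<j,\ s_i>s_j}g(s_i-s_j)g(s_j-s_i),$$
which is $v$ raised to the number of inversions. These terms add up to $w_0(v)$. ∎

## 6. Global Whittaker Coefficients

Let $E$ and $r$ be as in Theorem C, and let $\mathbb A$ be the adele ring of $E$. We work on a central extension of $G(\mathbb A)$ that splits over $G(E)$ and whose components outside $S_0$ are the groups of Section 3. Such an extension is supplied by the Brylinski–Deligne construction, in degree $2n$.

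We take $S_0$ to contain the infinite places, the places dividing $2n$, and those where $\psi$ is ramified. All infinite places are complex, and the cover splits over them. We normalize $\Pi=\bigotimes\pi_w$ so that the positive real scalars act trivially. It then lies in $L^2(G(E)\backslash\widetilde G(\mathbb A)^1)$. By uniqueness of archimedean Whittaker models, $W_{\phi_\infty\otimes\phi_f}=W_{\phi_\infty}W_{\phi_f}$.

For residual $\Pi$ the usual Rankin–Selberg integral need not converge. We avoid it by choosing vectors whose restrictions to the mirabolic subgroup have controlled support.

**Proposition 6.1.** *Let $\phi=\phi_\infty\otimes\phi_f$ be a smooth vector of $\Pi$. Assume that $W_{\phi_\infty}$ has compact support modulo $N$ on $H(E_\infty)$. Assume also that for some finite place $w$, the vector $\phi_f$ lies in $(\pi_w)_0\otimes\bigotimes_{w'\ne w}\pi_{w'}$. Then for $h\in C_c(\mathbb R_{>0})$,*
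$$\lim_{X\to\infty}\int_{N(\mathbb A)\backslash H(\mathbb A)}|W_\phi(p)|^2h(X|\det p|)\,dp=c\,\|\phi\|^2\int_0^\infty h(t)\frac{dt}t,\tag{6.1}$$
*where $c>0$ depends only on the measures.*

*Proof.* We may assume that $h\ge0$.

*Step 1: Fourier expansion.* Expand $\phi$ on $\widetilde H(\mathbb A)$ along $V_{r-1},\dots,V_1$ in turn. The constant term at each stage factors through a derivative of $\pi_w$ of order less than $r$, so it vanishes by (F3). The nontrivial characters of $V_k$ form one orbit under $G_k(E)$, with stabilizer $H_k(E)$. Hence
$$\phi(p)=\sum_{\gamma\in N(E)\backslash H(E)}W_\phi(\gamma p).$$
Applying Parseval's identity at each stage shows that the integral in (6.1) equals
$$\int_{H(E)\backslash H(\mathbb A)}|\phi(p)|^2h(X|\det p|)\,dp,\tag{6.2}$$
where $dp$ is right Haar measure.

*Step 2: support.* Suppose that $\phi(p)\ne0$. Then $W_\phi(\gamma p)\ne0$ for some $\gamma$. Write $\gamma p=ut\kappa$, with $u\in N(\mathbb A)$, $t=\operatorname{diag}(t_1,\dots,t_{r-1},1)$, and $\kappa$ in the standard maximal compact subgroup of $G_{r-1}(\mathbb A)$.

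At a finite place, nonvanishing of the Whittaker function bounds each $|t_i/t_{i+1}|$ from above, and the bound is $1$ at almost all places. At the infinite places we use the hypothesis on $\phi_\infty$. So the $t_i$ lie in a fixed compact subset of $\mathbb A$.

Choose a compact set $D_1$ with $E+D_1=\mathbb A$. Since $u$ is unipotent and triangular, $E^ru+D_1^r=\mathbb A^r$. It follows that there is a compact set $D\subset\mathbb A^r$ such that $\phi$ vanishes on $H(\mathbb A)$ outside
$$\Omega=\{p\in H(\mathbb A):E^rp+D=\mathbb A^r\}.$$
Let $K'\subset G(\mathbb A_f)$ be a compact open subgroup with a lift that fixes $\phi_f$. We enlarge $D$ to a $K'$-stable neighborhood of $0$.

*Step 3: thickening.* For $y$ in a small closed ball $\mathcal Y\subset E_\infty^r$ about $e_r$, let $s(y)$ be the identity matrix with its last row replaced by $y$. Let $f$ be $\phi$ or any of its Lie derivatives, and put
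$$F_X(f,y)=\int_{H(E)\backslash\Omega}|f(p\,s(y))|^2\,h(X|\det p|)\,dp.$$
By Step 2, the integral (6.2) is $F_X(\phi,e_r)$.

Let $\Phi\ge0$ be continuous and supported in $\mathcal Y$, and put $\Psi=\Phi\otimes1_{e_rK'}/\operatorname{vol}(e_rK')$. The volume is positive because $r\ge2$. In the coordinates given by $p\in H(\mathbb A)$ and the last row, $|\det|$ times Haar measure on $G(\mathbb A)$ is a constant multiple of $dp$ times additive measure. Unfolding gives
$$\int F_X(f,y)\Phi(y)\,dy=c\int_{G(E)\backslash G(\mathbb A)^1}|f(b)|^2\,\Theta_X(b)\,db,\tag{6.3}$$
where
$$\Theta_X(b)=\int|\det a|\sum_{0\ne\alpha\in E^r}1_\Omega(p)\,h(X|\det p|)\,\Psi(a\alpha b)\,d^\times a.$$
Here $a$ runs over the positive real scalars, with measure $d^\times a=d\log|\det a|$. In the term $\alpha=e_r\gamma$ we have written $a\gamma b=p\,s(y)\kappa$ with $\kappa\in K'$. Only scalars with $|\det a|\asymp X^{-1}$ contribute.

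We claim that $\Theta_X(b)$ is bounded uniformly in $X$ and $b$. Fix $a$, and suppose that some term is nonzero. Then $E^rab+D'=\mathbb A^r$ for the fixed compact set $D'=Ds(\mathcal Y)$. So the lattice $E^rab$ has a fundamental domain contained in $D'$, of volume $|\det a|$. Its translates by the lattice points in $\operatorname{supp}\Psi$ are disjoint and lie in $\operatorname{supp}\Psi+D'$. There are therefore $O(|\det a|^{-1})$ such points, and the claim follows.

Now fix $b$. By strong approximation, every given neighborhood of $0$ surjects onto $\mathbb A^r/E^rab$ once $a$ is small. So the condition $p\in\Omega$ holds in every contributing term when $X$ is large. What remains is a Riemann sum over primitive lattice vectors subject to congruence conditions. Since $r\ge2$, these vectors have density equal to the product of the local densities. Hence
$$\Theta_X(b)\longrightarrow\int\Phi(y)\,dy\int_0^\infty h(t)\frac{dt}t.$$
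By dominated convergence, (6.3) is $O_{\Phi,h}(\|f\|^2)$ and tends to $c\|f\|^2\int\Phi\int h\,dt/t$.

*Step 4: removing the thickening.* Regard $y\mapsto\phi(p\,s(y))h(X|\det p|)^{1/2}$ as a function with values in $L^2(H(E)\backslash\Omega)$. Its derivatives in $y$ are combinations, with smooth coefficients, of the same functions formed from Lie derivatives of $\phi$. By Step 3, all its Sobolev norms near $e_r$ are bounded uniformly in $X$. The Sobolev embedding theorem shows that the functions $F_X(\phi,\cdot)$ are equicontinuous at $e_r$. Letting $\Phi$ concentrate at $e_r$ gives (6.1). ∎

*Proof of Theorem C.* Let $\Sigma$ be the union of $S$ and the finite places of $S_0$. Let $\eta\in\bigotimes_{w\in\Sigma}\pi_w$, and let $\phi^\Sigma$ be the product of spherical unit vectors at the other finite places. For $m$ prime to $S$, let $a_\eta(m)$ be the coefficient formed from $\eta\otimes\phi^\Sigma$. It depends only on $j\eta$. We apply Lemma 3.1 to the local inner products, and let $B_\Sigma$ be the tensor product of the resulting Hermitian forms.

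Choose a small compact open subgroup $H'=\prod_{w\in\Sigma}H'_w$ of $H(E_\Sigma)$ with a lift that fixes $\eta$. By (F3) there is a vector $\eta_0\in\bigotimes_{w\in\Sigma}(\pi_w)_0$ with $f_{\eta_0}=f_\eta\cdot1_{NH'}$. By (3.2),
$$\|\eta_0\|^2=\operatorname{vol}(N\backslash NH')\,B_\Sigma(j\eta,j\eta).$$
In particular $B_\Sigma$ is positive definite.

The Kirillov model of a generic irreducible unitary representation of $\mathrm{GL}_r(\mathbb C)$ contains all smooth equivariant functions of compact support modulo $N$ [Ke]. So we may choose $\phi_\infty$ as in Proposition 6.1, with support as close to the identity as we wish.

Apply that proposition to $\phi_\infty\otimes\eta_0\otimes\phi^\Sigma$. The places of $\Sigma$ contribute the factor $\operatorname{vol}(N\backslash NH')$ to both sides. At the other finite places we use the Iwasawa decomposition, noting that the modular characters for $G_r$ and $G_{r-1}$ differ by $|\det|$. This turns the finite part of the integral into integration against the positive measure
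$$\nu_X=\sum_{m\text{ prime to }S}\frac{|a_\eta(m)|^2}{\|m\|}\,[X/\|m\|]$$
on $\mathbb R_{>0}$, where $[t]$ is the unit mass at $t$.

Let $\theta$ be the image of $|W_{\phi_\infty}|^2dp$ under $|\det|$, scaled to have mass one. Then (6.1) says that
$$\nu_X*\theta\longrightarrow C_\theta\,B_\Sigma(j\eta,j\eta)\,\frac{dt}t$$
vaguely, where $C_\theta>0$ is independent of $S$ and $\eta$. Convolving with a second such measure, in both orders, shows that $C_\theta$ is a constant $C_0$. Since $\theta$ may be supported arbitrarily near $1$, the measures $\nu_X$ themselves have this limit. Summing over dyadic intervals gives
$$\lim_{X\to\infty}\frac1X\sum_{\substack{\|m\|\le X\\m\text{ prime to }S}}|a_\eta(m)|^2=C_0\,B_\Sigma(j\eta,j\eta).\tag{6.4}$$

Let $\phi_{S_0}$ be the component of our fixed vector at the finite places of $S_0$. Polarize (6.4), and apply it to
$$\phi_{S_0}\otimes\bigotimes_{\mathfrak p\in S}\varpi_{\mathfrak p}^{\lambda_{\mathfrak p}}\phi^\circ_{\mathfrak p}\qquad\text{and}\qquad\phi_{S_0}\otimes\bigotimes_{\mathfrak p\in S}\varpi_{\mathfrak p}^{\mu_{\mathfrak p}}\phi^\circ_{\mathfrak p}.$$
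Formula (3.3) gives the theorem, with $C=C_0B_{S_0}(j\phi_{S_0},j\phi_{S_0})$. This is positive unless $j\phi_{S_0}=0$, in which case $a$ vanishes identically. ∎

Theorem C and Proposition 5.2 give the following at once.

**Corollary 6.2.** *Suppose that $n\ge r$ and $\mathfrak p\notin S_0$. Let $\lambda$ run over the $\binom{n-1}{r-1}$ partitions with $\lambda_r=0$ and $\lambda_1\le n-r$, placed at $\mathfrak p$. Then the sequences $m\mapsto a(\lambda m)$, for $m$ prime to $\mathfrak p$, are pairwise uncorrelated. In the normalization of Theorem C, they all have mean square $C\prod_{i=1}^{r-1}(1-\mathrm N\mathfrak p^{-i})$.*

For a theta representation these include the coefficients that the Hecke relations of [KP] leave undetermined.

Finally, we show that the coefficients have no multiplicative component. For an ideal $\mathfrak m$ prime to $S_0$, let $a(\mathfrak m)$ be the coefficient whose index at each $\mathfrak p$ is the one-part partition $(\operatorname{ord}_{\mathfrak p}\mathfrak m)$. The proof is Kátai's argument [Ka].

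**Corollary 6.3.** *Suppose that $n>r$, and let $f$ be a multiplicative function on the ideals prime to $S_0$ with $|f|\le1$. Then*
$$\sum_{\mathrm N\mathfrak m\le X}f(\mathfrak m)a(\mathfrak m)=o(X).$$

*Proof.* Let $S$ be a finite set of primes outside $S_0$ with $L=\sum_{\mathfrak p\in S}\mathrm N\mathfrak p^{-1}\ge1$. In what follows $X$ is large in terms of $S$, and implied constants are independent of $S$. By Theorem C we have $\sum_{\mathrm N\mathfrak m\le X}|a(\mathfrak m)|^2\ll X$. The Turán–Kubilius and Cauchy–Schwarz inequalities give
$$L\sum_{\mathrm N\mathfrak m\le X}f(\mathfrak m)a(\mathfrak m)=\sum_{\mathfrak p\in S}f(\mathfrak p)\sum_{\substack{\mathrm N(\mathfrak{pm})\le X\\\mathfrak p\nmid\mathfrak m}}f(\mathfrak m)a(\mathfrak{pm})+O(X\sqrt L).$$

Consider the primes with $Q<\mathrm N\mathfrak p\le2Q$. Apply Cauchy–Schwarz in $\mathfrak m$, and then extend the sum by positivity to all indices $m$. The square of their contribution is
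$$\ll\frac XQ\sum_m\Bigl|\sum_{\substack{\mathfrak p:\ m_{\mathfrak p}=\varnothing\\\mathrm N\mathfrak p\,\|m\|\le X}}f(\mathfrak p)a(\mathfrak pm)\Bigr|^2.$$
Expand the square. Since $n>r$, Proposition 5.2 applies to the partitions $\varnothing$ and $(1)$. By Theorem C, each off-diagonal term is $o(X)$, and the diagonal terms total $O(X)$. So these primes contribute $O(XQ^{-1/2})$.

Summing over dyadic $Q$, we find that
$$\limsup_{X\to\infty}\frac1X\Bigl|\sum_{\mathrm N\mathfrak m\le X}f(\mathfrak m)a(\mathfrak m)\Bigr|\ll L^{-1/2}.$$
Since $L$ can be arbitrarily large, the corollary follows. ∎
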